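\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\tens}{\otimes}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ad}{\mathbb A}
\newcommand{\Rm}{\widehat R_{\m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
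\DeclareMathOperator{\fmod}{mod}

\begin{document}
\title{A Characterization of Comodule Categories for Coalgebras over Rings of Dimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Takeuchi, the abelian categories of finite type over a field are
exactly the categories of finite dimensional comodules over coalgebras. We solve the
corresponding problem over $\Z$, and more generally over every Nagata ring of
dimension one. A category is the category of finitely generated comodules over a
flat coalgebra if and only if it is flat, of finite type, and a system of linear
equations in its decomposition numbers has a solution in positive integers. No
forgetful functor is given in advance. Every solution comes from a coalgebra, and
this leads to a description of all flat coalgebras that are Morita-Takeuchi
equivalent to a given one. The equations are solvable for every category if and
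only if the ring is a finite product of henselian local rings. Finally, an example
over $\mathbb C[x,y]$ shows that in dimension two there is a further obstruction,
which is not numerical.
\end{abstract}

\noindent\emph{Keywords}: comodule category, category of finite type, fibre functor,
dimension function, Morita-Takeuchi equivalence.

\section*{Introduction}

M.~Takeuchi \cite{Tak77} answered two questions about comodule categories over a
field. He described the equivalences between them, and he described the categories
themselves: a linear abelian category consists of the finite dimensional comodules
over some coalgebra if and only if its objects have finite length and its morphism
spaces have finite dimension (see also P.~Gabriel \cite{Gab62}).
K.~Al-Takhman \cite{AlT} extended the first answer to flat coalgebras over
commutative rings. This article is concerned with the second.

\vspace{.3cm}
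The reconstruction theorems known over a ring $R$ start from a given faithful exact
functor to $R$-modules, called a fibre functor. This is so in the work of
N.~Saavedra Rivano \cite{Saa72}, M.~Nori (see \cite{HMS}), N.~D.~Duong and
P.~H.~Hai \cite{DH18} and D.~Sch\"appi \cite{Sch13}. The point of Takeuchi's theorem
is that over a field such a functor always exists. We shall see that this is false
over $\Z$, and we determine exactly when it does exist.

\vspace{.3cm}
Our main result (Theorem \ref{main}) holds over any Nagata ring of Krull dimension
one. This includes all Dedekind domains of characteristic zero, all orders in
number fields and the coordinate rings of all affine curves. It says that a category
is a comodule category over a flat coalgebra if and only if it is flat, of finite
type, and has a \emph{dimension function}. The last condition is numerical. If
$R=\Z$ and the endomorphism rings involved are as small as possible, it asks for
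positive integers $n_S$ and $n_X$, attached to the simple objects $S$ and to the
irreducible lattices $X$, such that
\[
n_X=\sum_S\,[X/pX:S]\,n_S\qquad\text{for every prime }p .
\]
These are the familiar relations between ordinary and modular degrees, and they are
clearly necessary. The theorem says that there is no other obstruction, and that
every solution is realized by a coalgebra.

\vspace{.3cm}
Two difficulties have to be met. First, a flat coalgebra over a Dedekind domain need
not be a union of finite pure subcoalgebras (see \cite{Hai16}), so the problem does
not reduce to modules over orders. Second, it is not enough to construct functors
over the completions of $R$ and over its ring of fractions. They must be identified
in such a way that each object is integral at all but finitely many primes. There
may be uncountably many objects, and the exceptional primes depend on the object.

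\vspace{.3cm}
In section \ref{s2} we define the categories in question and recall how a fibre
functor produces a coalgebra. In section \ref{s3} we construct functors over the
completions by combining the method of Gabriel and Takeuchi with Matlis duality.
This settles the case of complete local rings of any dimension. Dimension functions
are introduced in section \ref{s4}. Section \ref{s5} contains the main step, the
gluing of the local functors. Its model is the classical passage from local to
global lattices over an order \cite{Fro75,Rei75}. In section \ref{s6} we prove the
main theorem and describe the Morita-Takeuchi class of a flat coalgebra by dimension
functions and ideles.

\vspace{.3cm}
In section \ref{s7} we show that, in dimension one, the numerical condition can be
dropped precisely for the finite products of henselian local rings. We also give an
example over $\mathbb C[x,y]$ in which all ranks match and still no fibre functor
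exists. We do not have a criterion for general rings of dimension at least two.

\vspace{.3cm}
In the whole article $R$ is a commutative noetherian ring and $\tens$ means
$\tens_R$. Functors and equivalences are $R$-linear, and $\cA$ denotes an essentially
small $R$-linear abelian category.

\section{Notations and Preliminaries}\label{s1}

We write $\fmod\Lambda$ for the category of finitely generated modules over a ring
$\Lambda$. The letter $\m$ always denotes a maximal ideal of $R$, and $\Rm$ is the
completion at $\m$. The length of a module $M$ is $\ell(M)$, and $\ell_\m(M)$ is the
length of $M_\m$. \emph{Almost all} means all but finitely many. A \emph{Nagata ring}
is a noetherian ring $R$ such that, for each prime $\p$, the integral closure of
$R/\p$ in any finite extension of its field of fractions is finite over $R/\p$.

\smallskip
\textbf{Linear Categories}: Let $N\in\fmod R$ and $X\in\cA$. A resolution of $N$ by
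finite free modules gives a complex of finite powers of $X$, whose homology objects
are denoted by $N\tens X$, $\Tor_1^R(N,X)$, and so on. For an ideal $I$ we put
$X/IX=R/I\tens X$. Exact functors commute with these constructions.

\smallskip
\textbf{Ind-Objects}: Suppose that all objects of $\cA$ are noetherian. The left
exact contravariant functors on $\cA$ form a Grothendieck category $\Ind\cA$. Its
noetherian objects are those of $\cA$, and every object is their direct limit. For
$X\in\cA$ the functor $\Hom(X,-)$ commutes with direct limits. An object $I$ is
injective if and only if $\Hom(-,I)$ is exact on $\cA$. In particular direct sums of
injective objects are injective (see \cite{Gab62}).

\smallskip
\textbf{Comodules}: Let $C$ be an $R$-coalgebra that is flat as an $R$-module. The
category $\cM^C$ of right $C$-comodules is a Grothendieck category with exact
forgetful functor. Every comodule is the union of its subcomodules that are finitely
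generated over $R$ (see \cite{Ser68}). These form an abelian category $\cM^C_f$, and
$\cM^C=\Ind\cM^C_f$. So two flat coalgebras $C$ and $D$ are Morita-Takeuchi
equivalent if and only if $\cM^C_f$ and $\cM^D_f$ are equivalent.

\smallskip
\textbf{Orders}: Let $O$ be a discrete valuation ring with field of fractions $L$,
and consider $O$-orders in central simple $L$-algebras. We use the following facts
(see \cite[\S\S 10, 11, 17, 18]{Rei75}). Maximal orders exist, Azumaya algebras are
maximal orders, and the completion of a maximal order is maximal. If $O$ is complete
and $\Delta$ is a division algebra, then every maximal order in $M_r(\Delta)$ is a
ring of $r\times r$ matrices. Two lattices over a maximal order are isomorphic if
they become isomorphic over $L$. We also use that a surjective homomorphism from a
semilocal ring is surjective on units (see \cite[Chapter III]{Bas68}).

\section{Categories of Finite Type and Fibre Functors}\label{s2}

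We begin with the conditions that visibly hold in every comodule category.

\begin{defn}
The category $\cA$ is of \emph{finite type} if
\begin{enumerate}[(F1)]
\item every object is noetherian;
\item $\Hom(X,Y)$ is a finitely generated $R$-module for all $X,Y$;
\item $X/\m X$ has finite length for all $X$ and all $\m$.
\end{enumerate}
It is \emph{flat} if for every object $X$ there is an epimorphism $g:Y\to X$ such
that $\Tor_1^R(N,g)=0$ for all $N\in\fmod R$. A \emph{fibre functor} is a faithful
exact functor $\cA\to\fmod R$.
\end{defn}

\begin{rems}
\begin{enumerate}[(a)]
\item Over a field every category is flat, and finite type is Takeuchi's condition.
\item Over a Dedekind domain, flatness means that every object is a quotient of a
torsion-free one. Indeed, $\Tor_1^R(N,-)$ vanishes on torsion-free objects, and
$\Tor_1^R(R/rR,Y)$ is the kernel of $r$ on $Y$ for $r\ne0$.
\item Our flatness is a uniform version of that of W.~Lowen and M.~Van den Bergh
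\cite{LVdB}, in which $g$ may depend on $N$.
\item A category with a fibre functor is of finite type, since it inherits
(F1)--(F3) from $\fmod R$.
\end{enumerate}
\end{rems}

The next result is a form of the reconstruction theorem of \cite{Saa72,DH18}. We
include a proof for the notion of flatness used here.

\begin{prop}\label{recon}
\begin{enumerate}[(1)]
\item If $C$ is a flat coalgebra, then $\cM^C_f$ is flat and of finite type.
\item If $\cA$ is flat and $U$ is a fibre functor on $\cA$, then there are a flat
coalgebra $C_U$ and an equivalence $\cA\simeq\cM^{C_U}_f$ under which $U$ becomes
the forgetful functor. If $U$ is the forgetful functor of $\cM^D_f$, with $D$ flat,
then $C_U\cong D$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The forgetful functor is a fibre functor. Let $X\in\cM^C_f$ and let $F\to X$ be a
surjection from a finite free module. The pullback of the coaction $X\to X\tens C$
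and of $F\tens C\to X\tens C$ is a comodule mapping onto $X$. Choose a finitely
generated subcomodule $Y$ of it that still maps onto $X$. The counit shows that the
$R$-linear map $Y\to X$ factors as $Y\to F\tens C\to F\to X$. So it induces zero on
$\Tor_1^R(N,-)$.

(2) Extend $U$ to an exact functor on $\Ind\cA$ that commutes with direct limits. It
is faithful, because a nonzero object has a nonzero noetherian subobject. It has a
right adjoint $G$, given by $\Hom(X,GW)=\Hom_R(UX,W)$ for $X\in\cA$. Since $UX$ is
finitely presented, $G$ commutes with direct limits.

We claim that $G$ is exact. Let $W\to W'$ be surjective, let $X\subseteq GW'$ be a
noetherian subobject, and choose $g:Y\to X$ as in the definition of flatness. If $N$
is the Auslander transpose of $UY$, then $\Tor^R_1(N,M)$ is, naturally in $M$, the
quotient of $\Hom_R(UY,M)$ by the maps that factor through a projective module
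\cite{AB69}. As $\Tor_1^R(N,Ug)=0$, the map $Ug$ factors through a projective module.
Hence $UY\to UX\to W'$ lifts to $W$, and $X$ lies in the image of $GW$. This proves
the claim.

The comonad $UG$ is therefore exact and commutes with direct sums. So it is
$-\tens C_U$ for the flat module $C_U=UG(R)$, and the comonad structure is a
coalgebra structure on $C_U$. By Beck's theorem \cite[Chapter VI]{Mac}, the faithful
exact functor $U$ induces an equivalence $\Ind\cA\simeq\cM^{C_U}$. We restrict it to
noetherian objects. For the forgetful functor of $\cM^D_f$ we have $G=-\tens D$,
which gives the last assertion.
\end{proof}

It remains to decide when a fibre functor exists. Flatness plays no part in this
question.

\smallskip
\emph{From now on $\cA$ is of finite type, unless something else is said.}

\section{Fibre Functors over Complete Local Rings}\label{s3}

Let $\cS$ be the set of isomorphism classes of simple objects of $\cA$. For $S\in\cS$
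the division ring $\End(S)$ is finite over $R$, so the annihilator of $S$ is a maximal
ideal. Let $\cS_\m$ be the set of those $S$ that are killed by $\m$.

\begin{defn}
A \emph{weight} is a family $n=(n_S)_{S\in\cS}$ of positive integers. For an object
$T$ of finite length we put
\[
w_\m(T)=\sum_{S\in\cS_\m}[T:S]\;n_S\;\ell(\End S).
\]
The weight of a fibre functor $U$ is given by $n_S=\dim_{\End S}U(S)$. For this weight
$w_\m(T)=\ell_\m(UT)$.
\end{defn}

\begin{prop}\label{local}
For every weight $n$ and every $\m$ there is an exact functor
$U_\m:\cA\to\fmod\Rm$ with $\ell(U_\m T)=w_\m(T)$ for all $T$ of finite length. It is
unique up to isomorphism.
\end{prop}

\begin{proof}
Let $I(S)$ be the injective hull of $S\in\cS_\m$ in $\Ind\cA$. Let
$Y\subseteq I(S)$ be noetherian and let $r\in\m$. For large $k$ the kernel and the
image of $r^k$ on $Y$ meet trivially. The kernel contains $Y\cap S$, which is essential
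in $Y$. Hence $r^kY=0$, and so a power of $\m$ kills $Y$.

Put $I=\bigoplus_{S\in\cS_\m}I(S)^{n_S}$. For $X\in\cA$, every element of $\Hom(X,I)$
is killed by a power of $\m$. The elements killed by $\m$ form the module
$\Hom(X/\m X,I)$, which has finite length by (F2) and (F3). So $\Hom(X,I)$ is artinian.
Let $H$ be the injective hull of $R/\m$. By Matlis duality \cite[\S18]{Mat86},
\[
U_\m(X)=\Hom_R(\Hom(X,I),H)
\]
is a finitely generated $\Rm$-module. This functor is exact. It has the required
lengths, because $\Hom(S,I)$ is $\End(S)^{n_S}$ for $S\in\cS_\m$ and is zero for the
other simple objects.

Let $U'$ be a second functor with these properties. The exact functor
$\Hom_{\Rm}(U'(-),H)$ is represented by an injective object $I'$ of $\Ind\cA$. Every
noetherian subobject of $I'$ is killed by a power of $\m$, and so has finite length.
Thus $I'$ is the injective hull of its socle. The length of $\Hom(S,I')$ shows that
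$S\in\cS_\m$ occurs $n_S$ times in the socle. Hence $I'\cong I$, and $U'\cong U_\m$ by
Matlis duality.
\end{proof}

\begin{thm}\label{complete}
Let $R$ be a finite product of complete local rings, for example an artinian ring.
\begin{enumerate}[(1)]
\item On a category of finite type, every weight is the weight of a fibre functor,
which is unique up to isomorphism.
\item A category is equivalent to $\cM^C_f$ for a flat coalgebra $C$ if and only if it
is flat and of finite type.
\end{enumerate}
\end{thm}

\begin{proof}
The functor $\bigoplus_\m U_\m$ is exact and takes values in $\fmod R$. It is faithful,
since every nonzero object has a simple quotient. Uniqueness follows from Proposition
\ref{local}, and (2) follows from (1) and Proposition \ref{recon}.
\end{proof}

\begin{rem}
The constant weight $1$ singles out one coalgebra in each Morita-Takeuchi class. Over
a field it is the basic coalgebra of \cite{CM97}.
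\end{rem}

\section{Dimension Functions}\label{s4}

In sections \ref{s4}, \ref{s5} and \ref{s6} the ring $R$ has Krull dimension one. We
introduce the equations that the weight of a fibre functor has to satisfy, and we
translate them into a statement about the functors $U_\m$.

\begin{nota}
Let $\Sigma$ be the set of $s\in R$ such that $R/sR$ has finite length. It is the
complement of the union of the finitely many non-maximal primes, so it meets every
ideal of finite colength. The rings
\[
K=\Sigma^{-1}R\qquad\text{and}\qquad K_\m=K\tens\Rm
\]
are artinian. A module or an object is \emph{torsion-free} if every $s\in\Sigma$ acts
on it as a monomorphism. A \emph{lattice} in $N\in\fmod K$ is a finitely generated
$R$-submodule $M$ with $KM=N$. Two lattices in $N$ have the same completion at almost
all $\m$.

By (F3), an object has finite length if and only if it is killed by an element of
$\Sigma$. Every object has a largest subobject of finite length, with torsion-free
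quotient. Let $\cA_K$ be the quotient of $\cA$ by the objects of finite length. It has
the same objects as $\cA$, and its morphism modules are $K\tens\Hom(X,Y)$. For a given
weight,
\[
W_\m=K\tens U_\m:\cA_K\to\fmod K_\m
\]
is an exact functor. An object of finite length is killed by $U_\m$ for almost all
$\m$. So a morphism of $\cA$ that is invertible in $\cA_K$ is inverted by $U_\m$ for
almost all $\m$.
\end{nota}

\begin{lem}\label{index}
Let $M$ and $M'$ be finitely generated torsion-free modules over $R$, or over $\Rm$.
Let $f$ and $f'$ be injective endomorphisms of $M$ and $M'$ that correspond under an
isomorphism $K\tens M\cong K\tens M'$. Then $\ell_\m(M/fM)=\ell_\m(M'/f'M')$.
\end{lem}

\begin{proof}
After multiplying the isomorphism by an element of $\Sigma$ we may assume
$M\subseteq M'$. The quotient has finite length, so the kernel and the cokernel of $f'$
on it have the same length at $\m$. Now apply the snake lemma.
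\end{proof}

\subsection*{Critical objects}

An object $X$ is called \emph{critical} if it is not of finite length but all its
proper quotients are. These objects are the irreducible lattices of the introduction.
By (F1), every object of infinite length has a critical quotient.

A critical object $X$ has no nonzero subobject of finite length. So it is
torsion-free, and each nonzero endomorphism of $X$ is a monomorphism whose cokernel
has finite length. It follows that $E=\End(X)$ is a domain, and that the annihilator
$\p$ of $X$ is a non-maximal prime. In $\cA_K$ the object $X$ is simple, with
endomorphism ring the division ring $D=K\tens E$. Conversely, every simple object of
$\cA_K$ is isomorphic to a critical object.

\begin{lem}\label{generic}
Fix any weight.
\begin{enumerate}[(1)]
\item If $X$ is critical and $\m$ contains its annihilator, then $W_\m(X)\ne0$.
\item All objects of $\cA_K$ have finite length. Thus $\cA_K$ is of finite type over $K$.
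\end{enumerate}
\end{lem}

\begin{proof}
(1) As $U_\m(X)$ is torsion-free, it is enough to show that it is nonzero. Suppose that
it is zero and choose $r\in\m\cap\Sigma$. Then $X/rX$ has no composition factor in
$\cS_\m$, so it is killed by some $s\notin\m$. Since $r$ is a monomorphism on $X$, we
get $s=rg$ with $g\in E$. Hence $E_\m=rE_\m$, and $E_\m=0$ by (F2) and Nakayama's
lemma. This is impossible, because $R/\p\subseteq E$ and $\p\subseteq\m$.

(2) Choose finitely many maximal ideals such that each non-maximal prime lies in one
of them. The sum of the lengths of the corresponding modules $W_\m(X)$ is an additive
function on $\cA_K$. By (1) it is positive on nonzero objects.
\end{proof}

\begin{defn}\label{dimfun}
A weight $n$ is a \emph{dimension function} if for every critical object $X$, with
$E=\End(X)$, there is a positive integer $n_X$ such that
\begin{equation}\label{eq}
w_\m(X/fX)=n_X\,\ell_\m(E/fE)\qquad\text{for all nonzero $f\in E$ and all $\m$.}
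\end{equation}
\end{defn}

The number $n_X$ is determined by the weight. To see this, take $\m\supseteq\p$ and
$f\in\m\cap\Sigma$, so that $\ell_\m(E/fE)>0$.

\begin{prop}\label{necessary}
The weight of a fibre functor $U$ is a dimension function, with
$n_X=\dim_D K\tens U(X)$.
\end{prop}

\begin{proof}
The module $U(X)$ is nonzero and torsion-free, so $n_X>0$. We have
$w_\m(X/fX)=\ell_\m(UX/fUX)$. Apply Lemma \ref{index} to $U(X)$ and $E^{n_X}$.
\end{proof}

\subsection*{The local modules of a critical object}

Assume that $R$ is a Nagata ring, and let $X$, $E$, $D$ and $\p$ be as above. Let $Z$
be the centre of $E$. Then $L=K\tens Z$ is the centre of $D$. The integral closure $O$
of $R/\p$ in $L$ is a Dedekind domain which is finite over $R$. It contains $Z$, and
$O/Z$ has finite length. If $v$ runs over the primes of $O$ above $\m$, then
\begin{equation}\label{places}
\Rm\tens O=\prod_v\widehat O_v,\qquad K_\m\tens_K D=\prod_v D_v,
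\end{equation}
where $D_v=L_v\tens_LD$ is central simple over the completion $L_v$. This is the only
way in which the Nagata condition enters.

\begin{lem}\label{free1}
Let $R$ be a Nagata ring, $n$ a dimension function and $X$ a critical object. Then
\begin{enumerate}[(1)]
\item $W_\m(X)$ is free of rank $n_X$ over $K_\m\tens_KD$ for all $\m$;
\item $U_\m(X)$ is free of rank $n_X$ over $\Rm\tens E$ for almost all $\m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $W_\m(X)=\bigoplus_vM_v$ according to \eqref{places}. Let $d_v$ be the degree
over $R/\m$ of the residue field of $v$, and let $0\ne f\in Z$. We compare $U_\m(X)$ and
$\Rm\tens E$ with direct sums of free $\widehat O_v$-modules. Lemma \ref{index} gives
\[
w_\m(X/fX)=\sum_v d_v\,v(f)\dim_{L_v}M_v,\qquad
\ell_\m(E/fE)=\sum_v d_v\,v(f)\dim_LD .
\]
By \eqref{eq} we obtain
\[
\sum_v d_v\,\bigl(\dim_{L_v}M_v-n_X\dim_LD\bigr)\,v(f)=0 .
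\]
This identity extends to all $f\in L^\times$, since $L$ is the field of fractions of $Z$.
The valuations $v$ are linearly independent, so $\dim_{L_v}M_v=n_X\dim_LD$ for each $v$.
A module over a simple algebra is determined by its dimension. Hence
$M_v\cong D_v^{n_X}$.

(2) Every nonzero element of $O$ divides an element of $\Sigma$. So there is
$s\in\Sigma$ such that $Z[1/s]=O[1/s]$ and $E[1/s]$ is an Azumaya algebra over this
ring. If $s\notin\m$, then $\Rm\tens E$ is a product of maximal orders over the rings
$\widehat O_v$. The module $U_\m(X)$ is finitely generated and torsion-free, so it is a
sum of lattices over these orders. By (1) and the facts recalled in section \ref{s1}, it
is free of rank $n_X$.
\end{proof}

\section{The Gluing of Fibre Functors}\label{s5}

In this section $R$ is a Nagata ring of dimension one, and $n$ is a fixed dimension
function. We construct a fibre functor of weight $n$.

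Choose a critical object $X$ in each isomorphism class of simple objects of $\cA_K$. The
numbers $n_X$ form a weight on $\cA_K$. By Lemma \ref{generic} and Theorem
\ref{complete} it belongs to a fibre functor
\[
V:\cA_K\to\fmod K .
\]
Put $V_\m=K_\m\tens_KV$. By Lemma \ref{free1}, the exact functors $V_\m$ and $W_\m$ have
isomorphic values on simple objects. In particular
\begin{equation}\label{lengths}
\ell(V_\m Y)=\ell(W_\m Y)\qquad\text{for all }Y\in\cA_K .
\end{equation}

A full subcategory of $\cA_K$ is called \emph{closed} if it is stable under finite
direct sums and subquotients. We write $\langle\ \rangle$ for the closed subcategory
generated by given objects or subcategories. Those of the form $\langle Y\rangle$, for a
single object $Y$, are called \emph{finitely generated}.

\begin{defn}
Let $\cB$ be a closed subcategory, and let $\varphi=(\varphi_\m)$ be a family of
$K_\m$-linear natural isomorphisms $\varphi_\m:V_\m|_\cB\to W_\m|_\cB$. An object
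$Y\in\cB$ is \emph{integral} if, for a lattice $M\subseteq V(Y)$,
\[
\varphi_\m(\Rm\tens M)=U_\m(Y)\qquad\text{for almost all }\m .
\]
We call $\varphi$ a \emph{gluing} on $\cB$ if all objects of $\cB$ are integral.
\end{defn}

The condition makes sense because $U_\m(Y)$ is torsion-free, and so a submodule of
$W_\m(Y)$, for almost all $\m$. It does not depend on $M$, and it depends only on the
isomorphism class of $Y$ in $\cA_K$.

\begin{lem}\label{closed}
The integral objects form a closed subcategory.
\end{lem}

\begin{proof}
Direct sums are clear. A short exact sequence of $\cA_K$ is isomorphic to an exact
sequence $0\to Y'\to Y\to Y''\to0$ of torsion-free objects of $\cA$. A lattice
$M\subseteq V(Y)$ gives an exact sequence of lattices $0\to M'\to M\to M''\to0$, which
stays exact after completion. Suppose that $\varphi_\m$ identifies $\Rm\tens M$ with
$U_\m(Y)$. Taking images in $W_\m(Y'')$, it identifies $\Rm\tens M''$ with $U_\m(Y'')$.
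Taking kernels, it identifies $\Rm\tens M'$ with $U_\m(Y')$.
\end{proof}

\begin{prop}\label{glue}
Let $\varphi$ be a gluing on $\cA_K$. Then
\[
U^\varphi(Y)=\Bigl\{(y,(y_\m))\in V(Y)\times\prod_\m U_\m(Y)\ :\
\varphi_\m(1\tens y)=1\tens y_\m\text{ for all }\m\Bigr\}
\]
defines a fibre functor of weight $n$. The projections induce isomorphisms
$K\tens U^\varphi\cong V$ and $\Rm\tens U^\varphi\cong U_\m$.
\end{prop}

\begin{proof}
Let $T_\m$ and $N_\m$ be the kernel and the image of $U_\m(Y)\to W_\m(Y)$. The modules
$T_\m$ have finite length, and almost all of them vanish. There is an exact sequence
\[
0\to\bigoplus_\m T_\m\to U^\varphi(Y)\to N\to0,
\]
where $N$ consists of the $y\in V(Y)$ with $\varphi_\m(1\tens y)\in N_\m$ for all $\m$.
Choose a lattice $M\subseteq V(Y)$. After multiplying it by an element of $\Sigma$ we
have $\varphi_\m(\Rm\tens M)\subseteq N_\m$ for all $\m$, with equality for almost all
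$\m$. The module $V(Y)/M$ is the direct sum of its primary components, and these are the
modules $V_\m(Y)/(\Rm\tens M)$. Hence
\[
N/M\cong\bigoplus_\m N_\m/\varphi_\m(\Rm\tens M),
\]
which has finite length. So $N$ is a lattice, and $\Rm\tens N\cong N_\m$. It follows that
$U^\varphi(Y)$ is finitely generated, and that the projections induce the stated
isomorphisms.

Exactness can be tested after completion at every $\m$, so $U^\varphi$ is exact. On
$S\in\cS_\m$ it has length $w_\m(S)>0$. Therefore it is faithful and has weight $n$.
\end{proof}

\subsection*{Representing objects}

To construct a gluing we describe natural transformations by elements. The first part of
the next lemma is a standard device of Tannakian theory (see \cite{Saa72,DM82}).

\begin{lem}\label{repr}
Let $\cD$ be a finitely generated closed subcategory.
\begin{enumerate}[(1)]
\item The functor $V|_\cD$ is represented by an object $P_\cD\in\cD$ and an element
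$e\in V(P_\cD)$. The object $P_\cD$ is a projective generator of $\cD$.
\item If $\cE\subseteq\cD$ is closed, then $\cE$ is finitely generated. The object $P_\cE$
is the largest quotient of $P_\cD$ that lies in $\cE$, and its universal element is the
image of $e$.
\item If $\cD=\langle\cD_1,\cD_2\rangle$ for closed subcategories $\cD_1,\cD_2$, then
$P_\cD$ is the fibre product of $P_{\cD_1}$ and $P_{\cD_2}$ over $P_{\cD_1\cap\cD_2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\cD=\langle Y\rangle$ and let $y_1,\dots,y_d$ generate $V(Y)$ over $K$. Put
$e=(y_1,\dots,y_d)\in V(Y^d)$. Let $P$ be the smallest subobject of $Y^d$ with
$e\in V(P)$. It exists because $Y^d$ has finite length and $V$ preserves intersections.
For every object $Y'$ the map
\[
\Hom(P,Y')\to V(Y'),\qquad g\mapsto V(g)(e),
\]
is injective, by the minimality of $P$. It is surjective for $Y'=Y$. Surjectivity passes
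to direct sums and to quotients. It passes to a subobject $Y''\subseteq Y'$ by the
injectivity for $Y'/Y''$. So $P$ represents $V|_\cD$. It is a projective generator because
$V$ is exact and faithful.

(2) The largest quotient $Q$ of $P$ in $\cE$ exists, since $P$ has finite length. Every
morphism from $P$ to an object of $\cE$ factors through $Q$. So $Q$ represents $V|_\cE$ and
generates $\cE$.

(3) Write $P_{\cD_i}=P/N_i$. By (2) we have $P_{\cD_1\cap\cD_2}=P/(N_1+N_2)$. The object
$P$ is a subquotient of some $Y_1\oplus Y_2$ with $Y_i\in\cD_i$. Being projective in $\cD$,
it embeds in $Y_1\oplus Y_2$. Hence $N_1\cap N_2=0$, and the assertion follows.
\end{proof}

Let $P=P_\cD$. By the Yoneda lemma, the $K_\m$-linear transformations
$V_\m|_\cD\to W_\m|_\cD$ correspond to the elements $u\in W_\m(P)$, where $u$ is the image
of $e$. Restriction to $\cE\subseteq\cD$ corresponds to the map $W_\m(P)\to W_\m(P_\cE)$.

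We may take $P$ to be a torsion-free object of $\cA$. Put $\Lambda=\End_\cA(P)$. Then
$V(P)$ is free over $K\tens\Lambda$ with basis $e$, and $\Lambda e$ is a lattice in it.
Every object of $\cD$ is the cokernel of a morphism between powers of $P$. So the
transformation given by $u$ is invertible if and only if $u$ is a basis of $W_\m(P)$ over
$K_\m\tens\Lambda$. Together with Lemma \ref{closed} this gives the following description.
\begin{quote}
$(\ast)$ A gluing on $\cD$ is the same as a family $(u_\m)$ such that $u_\m$ is a basis of
$W_\m(P)$ over $K_\m\tens\Lambda$ for all $\m$, and a basis of $U_\m(P)$ over
$\Rm\tens\Lambda$ for almost all $\m$.
\end{quote}

\begin{lem}\label{free2}
Every finitely generated closed subcategory $\cD$ has a gluing.
\end{lem}

\begin{proof}
Let $J$ be the radical of the artinian ring $K\tens\Lambda$. The functor $\Hom(P,-)$
identifies $\cD$ with the finitely generated right modules over this ring. So $P/JP$ is the
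largest semisimple quotient of $P$ in $\cA_K$, and its endomorphism ring is
$(K\tens\Lambda)/J$. Let $X_1,\dots,X_k$ be the chosen critical objects that lie in $\cD$.
Put $E_i=\End_\cA(X_i)$, $D_i=K\tens E_i$ and $n_i=n_{X_i}$. In $\cA_K$ we have
$\Hom(P,X_i)=V(X_i)\cong D_i^{n_i}$. Therefore
\[
P/JP\cong Y:=\bigoplus_iX_i^{n_i},\qquad (K\tens\Lambda)/J\cong\prod_iM_{n_i}(D_i).
\]

By Lemma \ref{free1}(1), the module $W_\m(P)/JW_\m(P)\cong W_\m(Y)$ is free of rank one over
$\prod_iM_{n_i}(K_\m\tens_KD_i)$. Since $J$ is nilpotent, $W_\m(P)$ is cyclic over
$K_\m\tens\Lambda$. By \eqref{lengths} it has the same length as the free module $V_\m(P)$.
Hence it is free of rank one.

Now put $J_0=J\cap\Lambda$. The isomorphism above can be chosen to come from a morphism
$P/J_0P\to Y$ of $\cA$. For almost all $\m$ this morphism induces an isomorphism
\[
U_\m(P)/J_0U_\m(P)\cong U_\m(Y).
\]
The rings $\Lambda/J_0$ and $\prod_iM_{n_i}(E_i)$ are lattices in $(K\tens\Lambda)/J$, so
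they have the same completion at almost all $\m$. By Lemma \ref{free1}(2), $U_\m(Y)$ is free
of rank one over this completion for almost all $\m$. For these $\m$ the module $U_\m(P)$ is
cyclic, because $J_0$ is nilpotent. A surjection $\Rm\tens\Lambda\to U_\m(P)$ becomes
bijective after tensoring with $K$, by comparison of lengths. Its source is torsion-free, so
it is bijective. The lemma now follows from $(\ast)$.
\end{proof}

\subsection*{Extension of gluings}

\begin{lem}\label{extend}
Let $\cE\subseteq\cD$ be finitely generated closed subcategories. Every gluing on $\cE$
extends to a gluing on $\cD$.
\end{lem}

\begin{proof}
We represent $P_\cD\to P_\cE$ by an epimorphism $\pi:P\to Q$ of torsion-free objects of
$\cA$. Let $\Lambda$ and $\Lambda'$ be their endomorphism rings in $\cA$. By Lemma
\ref{repr}(2), and because $Q$ is torsion-free, every endomorphism of $P$ induces one of $Q$.
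The homomorphism $\Lambda\to\Lambda'$ becomes surjective after tensoring with $K$, since $P$
is projective in $\cD$. Hence $\Rm\tens\Lambda\to\Rm\tens\Lambda'$ is surjective for almost
all $\m$.

Let $(u'_\m)$ be the given gluing on $\cE$, and let $(u_\m)$ be a gluing on $\cD$, which
exists by Lemma \ref{free2}. The element $\pi(u_\m)$ generates $W_\m(Q)$, which is free with
basis $u'_\m$. So $u'_\m=\lambda'_\m\pi(u_\m)$ for a unit $\lambda'_\m$ of
$K_\m\tens\Lambda'$. For almost all $\m$, the element $\pi(u_\m)$ even generates $U_\m(Q)$,
which is free with basis $u'_\m$. Then $\lambda'_\m$ is a unit of $\Rm\tens\Lambda'$.

The rings $K_\m\tens\Lambda$ and $\Rm\tens\Lambda$ are semilocal. So we can lift each
$\lambda'_\m$ to a unit $\lambda_\m$ of $K_\m\tens\Lambda$, in such a way that $\lambda_\m$ is
a unit of $\Rm\tens\Lambda$ for almost all $\m$. By $(\ast)$, the family
$(\lambda_\m u_\m)$ is a gluing on $\cD$. It restricts to $(u'_\m)$.
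\end{proof}

\begin{prop}\label{exist}
There is a gluing on $\cA_K$.
\end{prop}

\begin{proof}
Order by restriction the pairs $(\cB,\varphi)$ in which $\cB$ is closed and $\varphi$ is a
gluing on $\cB$. Integrality is a condition on one object at a time, so the union of a chain
of such pairs is again one. By Zorn's lemma there is a maximal pair $(\cB,\varphi)$.

Let $Y\in\cA_K$ and put $\cD=\langle Y\rangle$. By Lemma \ref{repr}(2), the subcategory
$\cB\cap\cD$ is finitely generated. By Lemma \ref{extend} there is a gluing $\psi$ on $\cD$
that agrees with $\varphi$ on $\cB\cap\cD$.

Let $\cB_0\subseteq\cB$ be a finitely generated closed subcategory. The exact functor $W_\m$
preserves the fibre product of Lemma \ref{repr}(3). Hence there is a unique transformation
$V_\m\to W_\m$ on $\langle\cB_0,\cD\rangle$ that restricts to $\varphi_\m$ on $\cB_0$ and to
$\psi_\m$ on $\cD$. By uniqueness, these transformations are compatible as $\cB_0$ grows.
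They define a transformation $\chi_\m$ on the directed union $\langle\cB,\cD\rangle$, which
extends both $\varphi_\m$ and $\psi_\m$.

Each simple object of $\langle\cB,\cD\rangle$ lies in $\cB$ or in $\cD$. So $\chi_\m$ is
invertible on simple objects, and therefore on all objects. The objects of $\cB$ and of $\cD$
are integral for $\chi$. By Lemma \ref{closed}, $\chi$ is a gluing on
$\langle\cB,\cD\rangle$. The maximality of $(\cB,\varphi)$ gives $Y\in\cB$. Thus
$\cB=\cA_K$.
\end{proof}

\section{Characterization of Comodule Categories}\label{s6}

We now put the preceding sections together. In the first statement $\cA$ is an arbitrary
essentially small $R$-linear abelian category.

\begin{thm}\label{main}
Let $R$ be a Nagata ring of dimension one. Then $\cA$ has a fibre functor if and only if it
is of finite type and has a dimension function. In that case the dimension functions are
exactly the weights of the fibre functors. Moreover, the following are equivalent.
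\begin{enumerate}[(1)]
\item $\cA$ is equivalent to $\cM^C_f$ for a flat $R$-coalgebra $C$.
\item $\cA$ is flat and has a fibre functor.
\item $\cA$ is flat, is of finite type, and has a dimension function.
\end{enumerate}
Given any dimension function $n$ in (3), the equivalence in (1) can be chosen so that every
simple comodule $S$ has dimension $n_S$ over $\End(S)$.
\end{thm}

\begin{proof}
A category with a fibre functor is of finite type, and the weight of the functor is a
dimension function by Proposition \ref{necessary}. Conversely, every dimension function is
the weight of a fibre functor, by Propositions \ref{exist} and \ref{glue}. This proves the
first two assertions and (2)$\Leftrightarrow$(3). The rest is Proposition \ref{recon}.
\end{proof}

Passing to ind-objects, a Grothendieck category is equivalent to $\cM^C$ for a flat coalgebra
$C$ if and only if it is locally noetherian and its noetherian objects satisfy (3). The
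following special case was announced in the introduction.

\begin{cor}
Let $\cA$ be a $\Z$-linear category of finite type. Assume that the endomorphism ring of each
simple object is a prime field, and that of each critical object is $\Z$. Then $\cA$ is
equivalent to $\cM^C_f$ for a flat coalgebra $C$ if and only if the following hold.
\begin{enumerate}[(1)]
\item Every object is a quotient of a torsion-free object.
\item There are positive integers $n_S$, $S\in\cS$, such that for each critical object $X$
the sum $\sum_S[X/pX:S]\,n_S$ is independent of the prime $p$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (1) is flatness. For critical $X$, both sides of \eqref{eq} are additive in
$f\in\Z\setminus\{0\}$ with respect to products. So \eqref{eq} says that the sum in (2) equals
$n_X$ for all $p$. This sum is positive, since (F2) rules out that $p$ is invertible on $X$.
\end{proof}

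\subsection*{The Morita-Takeuchi class of a coalgebra}

By Proposition \ref{recon}, the flat coalgebras that are Morita-Takeuchi equivalent to $C$ are
the coalgebras $C_U$, where $U$ runs over the fibre functors of $\cM^C_f$. We now list these
functors. For finite projective coalgebras, the double cosets below are those of the idelic
description of locally free modules in \cite{Fro75}.

Put $\widehat R=\prod_\m\Rm$ and $\Ad=K\tens\widehat R$. For a coalgebra $D$ and a
commutative $R$-algebra $B$, let $G_D(B)$ be the group of units of the convolution algebra
$\Hom_R(D,B)$.

\begin{thm}\label{class}
Let $R$ be a Nagata ring of dimension one and $C$ a flat $R$-coalgebra. For each dimension
function $n$ of $\cM^C_f$ choose a fibre functor of weight $n$, and let $C_n$ be its coalgebra.
Then the isomorphism classes of fibre functors on $\cM^C_f$ are in bijection with
\[
\coprod_n\ G_{C_n}(\widehat R)\,\backslash\,G_{C_n}(\Ad)\,/\,G_{C_n}(K).
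\]
\end{thm}

\begin{proof}
The choices are possible by Theorem \ref{main}. Fix $n$, let $U_0$ be the chosen functor, and
write $G=G_{C_n}$. Since $U_0$ is the forgetful functor of the $C_n$-comodules, $G(B)$ is the
group of $B$-linear automorphisms of $B\tens U_0$.

By the uniqueness in Proposition \ref{local} and Theorem \ref{complete}, and by Proposition
\ref{necessary}, we may take $U_\m=\Rm\tens U_0$ and $V=K\tens U_0$ in section \ref{s5}. A
gluing is then a family of automorphisms of the functors $K_\m\tens U_0$ which, for each object
$Y$, preserve $\Rm\tens U_0(Y)$ for almost all $\m$. For $M\in\fmod R$, the module $\Ad\tens M$
consists of the elements of $\prod_\m(K_\m\tens M)$ whose components come from $\Rm\tens M$ for
almost all $\m$. Hence the gluings are the elements of $G(\Ad)$.

Let $U$ be any fibre functor of weight $n$. By the same uniqueness statements there are
isomorphisms $K\tens U\cong V$ and $\Rm\tens U\cong U_\m$. They define a gluing $\varphi$ and a
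morphism $U\to U^\varphi$. This morphism is invertible after each completion, so it is
invertible. Other choices of the isomorphisms change $\varphi$ by arbitrary elements of $G(K)$
on the right and of $G(\widehat R)$ on the left. Finally, by Proposition \ref{glue}, every
gluing $\varphi$ arises in this way from $U=U^\varphi$.
\end{proof}

\section{Coalgebras over Henselian Rings}\label{s7}

In this section we determine the Nagata rings of dimension one over which Takeuchi's theorem
needs no numerical condition. We then turn to dimension two. The counterexamples in both cases
come from one construction.

\subsection*{Patched module categories}

Let $R$ be any noetherian ring and let $u+v=1$ in $R$. Let $\Lambda_1$ and $\Lambda_2$ be
algebras over $R_u=R[1/u]$ and $R_v=R[1/v]$ that are finitely generated projective as modules,
and let
\[
\theta:\fmod\Lambda_1[1/v]\to\fmod\Lambda_2[1/u]
\]
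be an equivalence. Denote by $\cA_\theta$ the abelian category of triples $(M_1,M_2,\alpha)$,
where $M_i\in\fmod\Lambda_i$ and $\alpha:\theta(M_1[1/v])\to M_2[1/u]$ is an isomorphism.

\begin{lem}\label{patch}
The category $\cA_\theta$ is flat and of finite type. Inverting $u$, resp.\ $v$, in its morphism
modules gives a category equivalent to $\fmod\Lambda_1$, resp.\ $\fmod\Lambda_2$.
\end{lem}

\begin{proof}
Kernels and cokernels are formed componentwise, which gives (F1) and (F3). The morphisms between
two triples are the global sections of a coherent sheaf on $\operatorname{Spec}R$, whose sections
over the two open sets are the morphisms between the components. This gives (F2). Every
$M_1\in\fmod\Lambda_1$ occurs in a triple: take for $M_2$ a finitely generated
$\Lambda_2$-submodule of $\theta(M_1[1/v])$ that generates it after inverting $u$. The same holds
for $\Lambda_2$, and the second assertion follows.

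To prove flatness let $X\in\cA_\theta$. Choose $Y=(F,M,\alpha)$ with $F$ free over $\Lambda_1$, and
a morphism $g:Y\to X$ that is surjective on the first components. The module $M[1/u]$ is
projective over $R_{uv}$. So, for some $k$, multiplication by $u^k$ on $M$ factors through a
projective $R_v$-module. Thus $u^k$ kills $\Tor_1^R(N,Y)$ for all $N$. The morphism $u^kg$
therefore induces zero on all $\Tor_1^R(N,-)$, and it is still surjective on the first
components. By symmetry there is such a morphism $Y'\to X$ that is surjective on the second
components. Their sum $Y\oplus Y'\to X$ is the required epimorphism.
\end{proof}

\begin{exam}\label{ex1}
Let $R$ have dimension one, and suppose that a prime $\p$ lies in two distinct maximal ideals
$\m_1$ and $\m_2$. Choose $s\in\Sigma\cap\m_1\cap\m_2$. Choose $u\equiv1\bmod\m_1$ such that $u$
lies in all the other maximal ideals containing $s$, and put $v=1-u$. Then $s$ is invertible in
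$R_{uv}$. For $R=\Z$ one may take $s=6$, $u=3$ and $v=-2$.

Let $\Lambda(d)$ be the algebra $R\oplus M_d(R)$ with the product
\[
(a,b)(a',b')=(aa',\ ab'+a'b+sbb').
\]
It acts on $R$ by $a$ and on $R^d$ by $a+sb$. These two representations identify
$\Lambda(d)[1/s]$ with $R[1/s]\times M_d(R[1/s])$. Take $\Lambda_1=\Lambda(1)[1/u]$ and
$\Lambda_2=\Lambda(2)[1/v]$, and let $\theta$ be the standard Morita equivalence. The two
representations patch to objects $X=(R_u,R_v)$ and $X'=(R_u,R_v^2)$ of $\cA_\theta$. Since
$s,v\in\m_1$ and $s,u\in\m_2$, we have
\[
X'/\m_1X'\cong X/\m_1X\ne0,\qquad X'/\m_2X'\cong(X/\m_2X)^2 .
\]

Suppose that $U$ is a fibre functor. The functors $-\tens X$ and $-\tens X'$ are exact, so $U(X)$
and $U(X')$ are projective $R$-modules. Let $r$ and $r'$ be their ranks at $\p$. The first
isomorphism gives $r'=r>0$, and the second gives $r'=2r$. This is absurd.

So $\cA_\theta$ is flat and of finite type, but it is not a comodule category. Yet it becomes one
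over $R_u$ and over $R_v$, for the coalgebras dual to $\Lambda_1$ and $\Lambda_2$.
\end{exam}

\begin{thm}\label{hensel}
For a Nagata ring $R$ of dimension one the following are equivalent.
\begin{enumerate}[(1)]
\item Every flat category of finite type is equivalent to $\cM^C_f$ for a flat coalgebra $C$.
\item On every category of finite type, every weight is a dimension function.
\item $R$ is a finite product of henselian local rings.
\end{enumerate}
\end{thm}

\begin{proof}
(2)$\Rightarrow$(1) follows from Theorem \ref{main}.

(3)$\Rightarrow$(2). A category decomposes according to the factors of $R$, and the artinian
factors contribute no critical objects. So we may assume that $R$ is henselian local, with maximal
ideal $\m$. Let $X$ be critical and use the notation of \eqref{places}. The domain $O$ is finite
over $R$, so it is a henselian discrete valuation ring, and there is only one prime $v$.

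Let $\Gamma$ be a maximal $O$-order in $D$. It has no nontrivial idempotents. Idempotents lift in
finite algebras over a henselian ring \cite[Chapter I]{Ray70}, so the completion of $\Gamma$ has
none either. This completion is a maximal order in $D_v$. Hence $D_v$ is a division algebra.

For any weight it follows that $W_\m(X)\cong D_v^{n_X}$ for some integer $n_X$, which is positive
by Lemma \ref{generic}. Lemma \ref{index}, applied to $U_\m(X)$ and $(\Rm\tens E)^{n_X}$, gives
\eqref{eq}.

(1)$\Rightarrow$(3). A noetherian ring in which each prime lies in a single maximal ideal is a
finite product of local rings. A local ring $A$ is henselian if $A[t]/(h)$ is a product of local
rings for every monic $h$ (see \cite[Chapter I]{Ray70}). So, if (3) fails, there is a monic
polynomial $h$ such that $R'=R[t]/(h)$ has a prime lying in two maximal ideals.

Example \ref{ex1} gives a flat category of finite type over $R'$ without a fibre functor. As $R'$
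is finite free over $R$, this category is also flat and of finite type over $R$. The values of a
fibre functor over $R$ would be $R'$-modules by functoriality, and this would give a fibre functor
over $R'$. Hence (1) fails.
\end{proof}

\subsection*{An obstruction in dimension two}

The last example is a category of sheaves twisted by a class of infinite order in
$H^2(-,\mathbb G_m)$. That such classes exist on singular surfaces is classical \cite{Gro68}.

\begin{exam}\label{ex2}
Let $R=\mathbb C[x,y]$ and $B=R/(y^2-x^3+x)$. The ring $\Lambda=R\times_BR$ is free of rank two
over $R$. Choose $\mathcal L\in\Pic B$ of infinite order and represent it by two comaximal ideals
of $B$. This gives $u+v=1$ in $R$ such that $\mathcal L$ is trivial over $B_u$ and over $B_v$. Both
$u$ and $v$ are nonzero in $B$, since $\mathcal L$ is nontrivial. Let $g\in B_{uv}^\times$ be the
transition function of $\mathcal L$.

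For $a\in\{u,v,uv\}$ we have $\Pic R_a=0$. So Milnor's Mayer--Vietoris sequence
\cite[Chapter IX]{Bas68} gives exact sequences
\[
R_a^\times\to B_a^\times\xrightarrow{\ \partial\ }\Pic\Lambda_a\to0,
\]
which are compatible with localization. Take $\Lambda_1=\Lambda_u$ and $\Lambda_2=\Lambda_v$, and
let $\theta$ be the tensor product with the invertible module $\partial(g)$. Then $\cA_\theta$ is
flat and of finite type. On the overlap the two forgetful functors are locally isomorphic, so all
ranks and lengths computed with them agree.

Suppose that $\cA_\theta$ has a fibre functor. By Lemma \ref{patch} it localizes to fibre functors
on $\fmod\Lambda_1$ and $\fmod\Lambda_2$. These have the form $Q_i\tens_{\Lambda_i}-$, where $Q_i$
is a nonzero finitely generated projective $\Lambda_i$-module, and
\[
Q_1[1/v]\cong Q_2[1/u]\tens_{\Lambda_{uv}}\partial(g).
\]
The spectra of the rings $\Lambda_a$ are connected, so $Q_1$ and $Q_2$ have the same constant rank
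$r>0$. Taking determinants, we find that $g^r$ is a product of units coming from $B_u$, $B_v$ and
$R_{uv}$. Since $R$ is factorial, each unit of $R_{uv}$ is the product of a unit of $R_u$ and a
unit of $R_v$. Thus $g^r\in B_u^\times B_v^\times$, and $\mathcal L^r$ is trivial. This contradicts
the choice of $\mathcal L$.

Hence $\cA_\theta$ is not a comodule category, although there is no numerical obstruction.
\end{exam}

\end{document}
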